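\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\li}{\varliminf\nolimits}
\newcommand{\ls}{\varlimsup\nolimits}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\sV}{{\sf V}}
\newcommand{\sU}{{\sf U}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sk}{{\sf k}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frY}{\mathfrak{Y}}
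\newcommand{\bbN}{\mathbb{N}}
\newcommand{\VApp}{\sV\text{-}{\bf App}}
\newcommand{\VCls}{\sV\text{-}{\bf Cls}}
\newcommand{\Alg}[1]{(#1,\sV)\text{-}{\bf Alg}}
\newcommand{\Sep}[1]{\ensuremath{(\mathrm{S}_{\mathrm{#1}})}}

\begin{document}

\begin{frontmatter}
\title{Quantale-valued Approach Spaces beyond Complete Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Tholen proved that, for a completely distributive quantale $\sV$, the $\sV$-approach spaces are the lax algebras of the ultrafilter monad and are coreflective among the $\sV$-closure spaces. We show that their theorem holds precisely when $\sV$ is generalized completely distributive, and so, in particular, for every finite quantale. With a lower limit in place of the upper limit in their transitivity axiom, it holds for all spatial coframes, and indeed for every quantale for which any such axiom can work. We characterize these quantales, as well as those that admit a presentation by a lax distributive law. We also give an exact criterion for coreflectivity alone. For integral $\sV$ it decides whether $\sV$-approach spaces form a topological category, and it answers a question of Zhang and Shen in the negative.
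\end{abstract}
\end{frontmatter}

\section{Introduction}

Barr's theorem \cite{Barr} identifies topologies with reflexive and transitive relations between ultrafilters and points. Clementino and Hofmann \cite{CH03} found its numerical counterpart for Lowen's approach spaces \cite{Lowen}, and the two results have become guiding examples of monoidal topology \cite{MonTop}. Lai and Tholen \cite{LT} merged them into one theorem on spaces whose distances lie in a quantale $\sV=(\sV,\otimes,\sk)$, assuming $\sV$ to be completely distributive. This assumption admits probabilistic approach spaces, but it excludes many finite quantales, and also the quantale of closed subsets of the real line. In this paper we determine exactly for which quantales their theorem holds, and how much further it can be carried by a change of the transitivity axiom.

The structures to be compared are maps $c:\sP X\to\sV^X$, defined on subsets of $X$, and maps $\ell:\sU X\to\sV^X$, defined on ultrafilters. A $\sV$-closure structure is a reflexive and transitive map $c$, and a $\sV$-approach structure is one that preserves finite joins. Every $\ell$ gives rise to
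\[(c_\ell A)(x)=\bv_{\frx\ni A}(\ell\frx)(x).\tag{$*$}\]
For completely distributive $\sV$, Theorem 3.6 of \cite{LT} says that the category $\VApp$ of $\sV$-approach spaces is coreflective in the category $\VCls$ of $\sV$-closure spaces, and that $(*)$ identifies it with the category of all $(X,\ell)$ satisfying $\sk\le(\ell\dot x)(x)$ and
\[\Big(\bw_{\mathcal A\in\frX}\ \bw_{B\in\fry}\bv_{y\in B}\ \bv_{\frx\in\mathcal A}(\ell\frx)(y)\Big)\otimes(\ell\fry)(z)\le\ell(\Sigma\frX)(z).\tag{$**$}\]
These are the lax algebras of a lax distributive law $\beta$ of the ultrafilter monad, in the sense of \cite{Tholen}.

Our main result (Theorem \ref{main}) has three parts. First, the theorem of Lai and Tholen holds as it stands if, and only if, $\sV$ is \emph{generalized completely distributive} in the sense of Venugopalan \cite{Venu}; such a lattice need not even be distributive. Second, let $\gamma$ arise from $\beta$ when the upper limit $\bw_{B\in\fry}\bv_{y\in B}$ in $(**)$ is replaced by the lower limit $\bv_{B\in\fry}\bw_{y\in B}$. This makes no difference in the completely distributive case. The theorem holds for $\gamma$ if, and only if, the lattice $\sV$ satisfies two conditions (L) and (M), introduced in Section 2, and when one of them fails, no substitute for $\beta$ works. Both conditions hold in every spatial coframe. For distributive $\sV$ they amount to the complete distributive law restricted to finite joins. Third, $\gamma$ may violate one of the axioms of a lax distributive law. The theorem holds for some genuine lax distributive law precisely when $\sV$ satisfies (L) and (M) and is quasicontinuous.

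The closest work after \cite{LT} is \cite{LTnote}, where $\VApp$ is called $\sV$-{\bf Top}. That paper records the question of Dexue Zhang and Lili Shen whether $\VApp$ is topological over {\bf Set} without complete distributivity. It gives a partial answer by proving coreflectivity, and hence topologicity, for spatial coframes. To our knowledge this was the most general result on the question, and the description by convergence was known only for completely distributive $\sV$. In Section 3 we show that, for any quantale, coreflectivity is equivalent to the additivity of a $\sV$-valued integral. For integral $\sV$ it is also equivalent to topologicity (Theorem \ref{coreflective}); for non-integral $\sV$ we prove only that it implies topologicity. It follows that $\VApp$ is not topological when $\sV$ is the quantale of ideals of $\mathbb Z$ or the frame of open subsets of $\mathbb R$.

The examples of the last section separate all the classes of quantales that occur. They also show that coreflectivity, unlike the conditions of the main theorem, depends on the tensor product and not just on the lattice.

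\section{Distributivity via ultrafilters}

We fix a unital quantale $\sV=(\sV,\otimes,\sk)$, which need be neither commutative nor \emph{integral} ($\sk=\top$), and we use the Axiom of Choice freely. Only the complete lattice $\sV$ matters in this section.

We write $\sU X$ for the set of ultrafilters on $X$, $\dot x$ for the principal ultrafilter at $x$, and $f[\frx]$ for the image of $\frx$ under a map $f$. With $A^\sharp=\{\frx\in\sU X\mid A\in\frx\}$, the sum of $\frX\in\sU\sU X$ is $\Sigma\frX=\{A\subseteq X\mid A^\sharp\in\frX\}$. The lower and upper limits of $f:X\to\sV$ along $\frx\in\sU X$ are
\[\li_\frx f=\bv_{A\in\frx}\bw f(A)=\bv\{v\in\sV\mid f^{-1}(\ua v)\in\frx\}\quad\le\quad\ls_\frx f=\bw_{A\in\frx}\bv f(A).\]
A map on $\sP X$ is \emph{additive} if it preserves finite joins, including the empty one. For an additive map $\mu:\sP X\to\sV$ and a (possibly improper) filter $\frf$ on $X$ we put $\mu(\frf)=\bw_{A\in\frf}\mu(A)$.

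\begin{defn}
We consider the following conditions on $\sV$, each required for all sets $X$:
\begin{enumerate}
\item[(L)] $\li_\frx(f\vee g)=\li_\frx f\vee\li_\frx g$, for all $f,g:X\to\sV$ and $\frx\in\sU X$;
\item[(M)] $\mu(X)=\bv_{\frx\in\sU X}\mu(\frx)$, for all additive $\mu:\sP X\to\sV$;
\item[(Q)] $\li_\frX(\frx\mapsto\li_\frx f)\le\li_{\Sigma\frX}f$, for all $f:X\to\sV$ and $\frX\in\sU\sU X$.
\end{enumerate}
\end{defn}

In (L) and (M) the inequality ``$\ge$'' always holds. Condition (M) is akin to the existence of densities for idempotent measures \cite{Akian}.

\begin{lem}\label{filters}
Let $\sV$ satisfy {\rm(L)}.

{\rm(1)} The pointwise infimum of a down-directed set of additive maps $\sP X\to\sV$ is additive.

{\rm(2)} If $\sV$ also satisfies {\rm(M)}, then $\mu(\frf)=\bv\{\mu(\frx)\mid\frf\subseteq\frx\in\sU X\}$ for every additive $\mu$ and every filter $\frf$ on $X$.
\end{lem}

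\begin{proof}
(1) On the given set $N$ choose an ultrafilter $\mathfrak n$ containing $\{\nu\in N\mid\nu\le\mu\}$ for every $\mu\in N$. Each member of $\mathfrak n$ is coinitial in $N$, so $\bw_{\nu\in N}\nu(A)=\li_{\mathfrak n}(\nu\mapsto\nu(A))$. Now apply (L).

(2) By (1), $\nu(C)=\bw_{A\in\frf}\mu(A\cap C)$ is additive in $C$, and $\nu(X)=\mu(\frf)$. If $\frf\not\subseteq\frx$, then $X\setminus A\in\frx$ for some $A\in\frf$, whence $\nu(\frx)=\bot$. Since $\nu\le\mu$, condition (M) for $\nu$ gives ``$\le$''. The other inequality is trivial.
\end{proof}

Next we relate these conditions to approximation by finite sets.

\begin{defn}
Let $\mathcal D$ be a collection of subsets of $\sV$, and let $u\nleq a$ in $\sV$. A \emph{$\mathcal D$-witness} for $(u,a)$ is a finite set $F\subseteq\sV$ with $a\notin\ua F$ such that every $D\in\mathcal D$ with $u\le\bv D$ meets $\ua F$. We say that $\sV$ satisfies \Sep{2}, \Sep{fin}, \Sep{dir} or \Sep{all} if every pair $u\nleq a$ has a $\mathcal D$-witness, where $\mathcal D$ consists, respectively, of the subsets with at most two elements, the finite subsets, the directed subsets, or all subsets of $\sV$.
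\end{defn}

The lattices satisfying \Sep{dir} are the \emph{quasicontinuous} (or generalized continuous) lattices of Gierz and Lawson \cite{GL,Gierz}. Those satisfying \Sep{all} are the \emph{generalized completely distributive} lattices \cite{Venu}, which are the duals of the hypercontinuous lattices \cite{YangXu}.

\begin{exmp}\label{basic}
(1) An element $p$ is \emph{totally below} $u$ if every $D\subseteq\sV$ with $u\le\bv D$ meets $\ua p$. A complete lattice is completely distributive exactly when each element is the join of the elements totally below it. Thus complete distributivity means that \Sep{all} holds with one-element witnesses.

(2) Every finite lattice satisfies \Sep{all}: take $F=\{v\mid v\nleq a\}$.

(3) A \emph{spatial coframe} is a complete lattice in which every element is a join of coprime elements. It satisfies \Sep{fin}: take $F=\{p\}$ with $p$ coprime, $p\le u$ and $p\nleq a$.
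\end{exmp}

The link between quasicontinuity and lower limits of ultrafilters goes back to \cite{GL}. We prove all the implications that we need.

\begin{prop}\label{witnesses}
{\rm(1)} \Sep{2} is equivalent to {\rm(L)}.

{\rm(2)} \Sep{dir} is equivalent to {\rm(Q)}.

{\rm(3)} \Sep{fin} implies {\rm(L)} and {\rm(M)}.

{\rm(4)} \Sep{all} holds if, and only if, \Sep{fin} and \Sep{dir} hold.

{\rm(5)} \Sep{all} holds if, and only if, {\rm(L)} and {\rm(M)} hold and $\li_\frx f=\ls_\frx f$ for all $f:X\to\sV$ and $\frx\in\sU X$.
\end{prop}

\begin{proof}
For a finite set $F\subseteq\sV$, primeness of ultrafilters gives
\begin{equation}\label{prime}
f^{-1}(\ua F)\in\frx\ \Longrightarrow\ \li_\frx f\in\ua F.
\end{equation}
When a pair $u\nleq a$ has no $\mathcal D$-witness, we use the following data. Let $I$ be the set of finite $F\subseteq\sV$ with $a\notin\ua F$, and let $\fri$ be an ultrafilter on $I$ containing $\{F\mid p\in F\}$ for every $p\nleq a$. For each $F\in I$ choose $D_F\in\mathcal D$ with $u\le\bv D_F$ and $D_F\cap\ua F=\emptyset$. Since $u\ne\bot$, no $D_F$ is empty.

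(1) Assume \Sep{2}, put $a=\li_\frx f\vee\li_\frx g$, and let $(f\vee g)^{-1}(\ua u)\in\frx$. If $u\nleq a$, with witness $F$, then $f^{-1}(\ua F)\cup g^{-1}(\ua F)\in\frx$, and \eqref{prime} gives the contradiction $a\in\ua F$. Hence (L) holds. Conversely, suppose that $u\nleq a$ has no witness, and write $D_F=\{f(F),g(F)\}$. For $p\nleq a$, the set $f^{-1}(\ua p)$ is disjoint from $\{F\mid p\in F\}\in\fri$. So $\li_\fri f\le a$, and likewise $\li_\fri g\le a$, while $u\le\li_\fri(f\vee g)$.

(2) Assume \Sep{dir}, put $a=\li_{\Sigma\frX}f$, and let $\mathcal A=\{\frx\mid u\le\li_\frx f\}$ belong to $\frX$. Suppose $u\nleq a$, with witness $F$. For $\frx\in\mathcal A$ the directed set $\{\bw f(A)\mid A\in\frx\}$ meets $\ua F$, so that $f^{-1}(\ua F)\in\frx$. Hence $f^{-1}(\ua F)\in\Sigma\frX$, and \eqref{prime} gives the contradiction $a\in\ua F$.

Conversely, suppose that $u\nleq a$ has no witness. Choose $\frx_F\in\sU\sV$ containing $D_F\cap\ua d$ for all $d\in D_F$, and let $\frX$ be the image of $\fri$ under $F\mapsto\frx_F$. Then $u\le\li_{\frx_F}\mathrm{id}$ for all $F$, so for $f=\mathrm{id}$ the left side of (Q) is above $u$. If $p\nleq a$, then $\ua p\notin\frx_F$ whenever $p\in F$, and therefore $\ua p\notin\Sigma\frX$. So the right side of (Q) is below $a$.

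(3) Condition (L) follows from (1). For (M), suppose $u=\mu(X)\nleq a=\bv_\frx\mu(\frx)$, with witness $F$. For each $\frx$ and each $p\in F$ there is $A\in\frx$ with $p\nleq\mu(A)$. Intersecting over $p\in F$, we get $A_\frx\in\frx$ with $\mu(A_\frx)\notin\ua F$. Finitely many of the sets $A_\frx$ cover $X$, since otherwise some ultrafilter would contain all their complements. Thus $u$ is a finite join of elements outside $\ua F$, a contradiction.

(4) Only the ``if'' part needs proof. Let $G$ be a witness for $(u,a)$ with respect to directed sets and, for $g\in G$, let $F_g$ be a witness for $(g,a)$ with respect to finite sets. If $u\le\bv D$, then some $g\in G$ lies below the join of a finite subset of $D$. So $\bigcup_{g\in G}F_g$ is a witness with respect to all sets.

(5) Assume \Sep{all}; then (L) and (M) hold by (3). Suppose $u=\ls_\frx f\nleq a=\li_\frx f$, with witness $F$. Then $f(A)$ meets $\ua F$ for every $A\in\frx$. So $f^{-1}(\ua F)\in\frx$, and \eqref{prime} again gives a contradiction.

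Conversely, assume the three conditions, and suppose that $u\nleq a$ has no witness. The sets $\sV\setminus\ua F$ $(F\in I)$ form a base of a filter $\frf$ on $\sV$, and the additive map $\mu=\bv:\sP\sV\to\sV$ satisfies $u\le\mu(\frf)$. An ultrafilter $\frx\supseteq\frf$ contains no $\ua p$ with $p\nleq a$, so that $\mu(\frx)=\ls_\frx\mathrm{id}=\li_\frx\mathrm{id}\le a$. Lemma \ref{filters}(2) gives $u\le a$, a contradiction.
\end{proof}

In a distributive lattice, (L) and (M) combine into a single identity. This identity and its dual have been studied in \cite{Erne,KP}.

\begin{prop}\label{distributive}
For distributive $\sV$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\sV$ satisfies {\rm(L)} and {\rm(M)};
\item[{\rm(ii)}] every family $(D_i)_{i\in I}$ of finite subsets of $\sV$ satisfies
\[\bw_{i\in I}\bv D_i=\bv_{\varphi\in\prod_iD_i}\ \bw_{i\in I}\varphi(i);\tag{F}\]
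\item[{\rm(iii)}] $\sV$ satisfies \Sep{fin}.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume $X=\prod_iD_i\ne\emptyset$. For finite $J\subseteq I$, the maps $\mu_J(A)=\bv_{\varphi\in A}\bw_{i\in J}\varphi(i)$ are additive on $\sP X$ and decrease as $J$ grows. Their infimum $\mu$ is additive by Lemma \ref{filters}(1), and by distributivity $\mu(X)$ is the left side of (F). Given $\frx\in\sU X$, there is $\varphi\in X$ such that $A_i=\{\psi\mid\psi(i)=\varphi(i)\}\in\frx$ for all $i$, because the sets $D_i$ are finite. Then $\mu(\frx)\le\mu_{\{i\}}(A_i)=\varphi(i)$ for all $i$. So (M) gives ``$\le$'' in (F), and ``$\ge$'' is trivial.

(ii)$\Rightarrow$(iii). Given $u\nleq a$, apply (F) to the family of all finite $D$ with $u\le\bv D$. Some $p=\bw_D\varphi(D)$ satisfies $p\nleq a$, and $\{p\}$ is a witness.

(iii)$\Rightarrow$(i) is Proposition \ref{witnesses}(3).
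\end{proof}

\section{$\sV$-approach spaces among $\sV$-closure spaces}

For $A\subseteq X$, let $\chi_A:X\to\sV$ have value $\sk$ on $A$ and $\bot$ elsewhere. We recall the notions of \cite{LT} in the equivalent form used in \cite{LTnote}.

\begin{defn}
A \emph{$\sV$-closure structure} on $X$ is a map $c:\sP X\to\sV^X$ such that, for all $A,B\subseteq X$ and $x\in X$,
\begin{enumerate}
\item[(R$'$)] $\chi_A\le cA$,
\item[(T$'$)] $\big(\bw_{y\in B}(cA)(y)\big)\otimes(cB)(x)\le(cA)(x)$.
\end{enumerate}
It is a \emph{$\sV$-approach structure} if $c$ is additive. A map $f:(X,c)\to(Y,d)$ is \emph{contractive} if $(cA)(x)\le d(f(A))(fx)$ for all $A$ and $x$. The resulting categories are $\VCls$ and $\VApp$.
\end{defn}

Every closure structure is monotone, since for $B\subseteq A$ the first factor in (T$'$) is at least $\sk$. Structures on the same set are ordered pointwise. We call $h:X\to\sV$ \emph{$c$-closed} if $\big(\bw h(B)\big)\otimes(cB)(x)\le h(x)$ for all $B$ and $x$, so that (T$'$) says that every $cA$ is $c$-closed. This suggests an integral in the style of Shilkret \cite{Shilkret}: for $f:X\to\sV$ and additive $\mu:\sP X\to\sV$, put
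\[\int f\,d\mu=\bv_{B\subseteq X}\Big(\bw f(B)\Big)\otimes\mu(B).\]
It is monotone in $f$, and $\int\bot\,d\mu=\bot$. The relevant condition on the quantale $\sV$ is
\begin{enumerate}
\item[(I)] $\int(f\vee g)\,d\mu=\int f\,d\mu\vee\int g\,d\mu$, for all sets $X$, all $f,g:X\to\sV$ and all additive $\mu:\sP X\to\sV$.
\end{enumerate}
For $\frx\in\sU X$, the map $\chi_\frx:\sP X\to\sV$ is additive, and
\begin{equation}\label{dirac}
\int f\,d\chi_\frx=\li_\frx f.
\end{equation}

\begin{prop}\label{IandL}
{\rm(I)} implies {\rm(L)}. The converse holds if $\sV$ satisfies {\rm(M)} or is a continuous lattice.
\end{prop}

\begin{proof}
The first claim follows from \eqref{dirac}. Under (L) and (M), Lemma \ref{filters}(2) gives $\mu(B)=\bv_{\frx\ni B}\mu(\frx)$. Hence $\int f\,d\mu=\bv_\frx(\li_\frx f)\otimes\mu(\frx)$, which preserves binary joins in $f$.

Now let $\sV$ be continuous and satisfy (L). Put $w=\int f\,d\mu\vee\int g\,d\mu$, and let $u$ be way below $\bw(f\vee g)(B)$. It suffices to show that $B$ lies in the ideal $\mathcal J=\{C\subseteq X\mid u\otimes\mu(C)\le w\}$. If it does not, some ultrafilter $\frx\ni B$ is disjoint from $\mathcal J$. By (L), $\bw(f\vee g)(B)$ is below the directed join $\bv_{C\in\frx}\big(\bw f(C)\vee\bw g(C)\big)$. So $u\le\bw f(C)\vee\bw g(C)$ for some $C\in\frx$, and then $C\in\mathcal J$, a contradiction.
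\end{proof}

All our necessity proofs use the following spaces.

\begin{lem}\label{test}
{\rm(1)} Let $S\subseteq Z$, and let $\mu_z:\sP S\to\sV$ $(z\in Z)$ be additive maps with $\mu_z=\bot$ for $z\in S$. Then $(cA)(z)=\chi_A(z)\vee\mu_z(A\cap S)$ defines a $\sV$-approach structure on $Z$.

{\rm(2)} Let $\sV$ be integral or satisfy {\rm(I)}. Given $f:Y\to\sV$ and an additive $\mu:\sP Y\to\sV$, there is a $\sV$-approach structure $c$ on $Z=\{o\}\sqcup Y\sqcup\{\infty\}$ such that, for all $y\in Y$ and $B\subseteq Y$,
\[(c\{o\})(y)=f(y),\qquad(cB)(\infty)=\mu(B),\qquad(c\{o\})(\infty)=\int f\,d\mu.\]
\end{lem}

\begin{proof}
(1) Additivity and (R$'$) are clear. For (T$'$), put $v=\bw(cA)(B)$. Then $v\otimes\chi_B(z)\le(cA)(z)$. The term $v\otimes\mu_z(B\cap S)$ is $\bot$ unless $\emptyset\ne B\cap S\subseteq A$. In that case $v\le\sk$, and the term is below $\mu_z(A\cap S)$.

(2) Let $e$ be the structure of (1) with $S=Y$, $\mu_\infty=\mu$ and $\mu_o=\bot$. Extend $f$ to $h:Z\to\sV$ by $h(o)=\sk$ and $h(\infty)=\int f\,d\mu$, and put
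\[cA=eA\vee(\chi_A(o)\otimes h).\]
Then $c$ is additive, satisfies (R$'$) and has the stated values. A map $g:Z\to\sV$ is $c$-closed as soon as $g(o)\otimes h\le g$ and $\int g|_Y\,d\mu\le g(\infty)$. For $g=cA$ the first inequality holds because $g(o)=\chi_A(o)$. If $o\notin A$, the second follows from $\int\chi_{A\cap Y}\,d\mu\le\mu(A\cap Y)$. If $o\in A$, it follows from
\[\int(\chi_{A\cap Y}\vee f)\,d\mu\le\mu(A\cap Y)\vee\int f\,d\mu.\]
This last inequality is immediate under (I). For integral $\sV$ it holds because, for $B\subseteq Y$,
\[\Big(\bw(\chi_{A\cap Y}\vee f)(B)\Big)\otimes\mu(B)\le\big(\sk\otimes\mu(B\cap A)\big)\vee\Big(\Big(\bw f(B\setminus A)\Big)\otimes\mu(B\setminus A)\Big).\qedhere\]
\end{proof}

In the next proof, the step (i)$\Rightarrow$(ii) adapts the argument for the finitely additive core in \cite[Section 4]{LTnote}.

\begin{thm}\label{coreflective}
Consider the following statements:
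\begin{enumerate}
\item[{\rm(i)}] $\sV$ satisfies {\rm(I)};
\item[{\rm(ii)}] $\VApp$ is coreflective in $\VCls$;
\item[{\rm(iii)}] the forgetful functor $\VApp\to{\bf Set}$ is topological;
\item[{\rm(iv)}] $\VApp$ is complete or has pushouts;
\item[{\rm(v)}] any two $\sV$-approach structures on a set have a least upper bound among the $\sV$-approach structures.
\end{enumerate}
For every quantale, {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}$\Rightarrow${\rm(v)}. If $\sV$ is integral, all five statements are equivalent.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). For a closure structure $c$ on $X$, let $c^+$ be the pointwise join of all additive maps $\sP X\to\sV^X$ below $c$. It is additive, and it satisfies (R$'$) because $A\mapsto\chi_A$ is one of those maps. Put $\mu_x(B)=(c^+B)(x)$. By (I), the map $A\mapsto(x\mapsto\int c^+A\,d\mu_x)$ is additive, and by (T$'$) for $c$ it lies below $c$. So it lies below $c^+$, which is (T$'$) for $c^+$.

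Let $g:(Y,e)\to(X,c)$ be contractive, with $e$ an approach structure. The map $A\mapsto\big(x\mapsto\bv_{gy=x}e(g^{-1}A)(y)\big)$ is additive and below $c$, hence below $c^+$. Thus $(eB)(y)\le e(g^{-1}g(B))(y)\le c^+(g(B))(gy)$, and $(X,c^+)\to(X,c)$ is a coreflection.

(ii)$\Rightarrow$(i). The one-point approach space with structure $A\mapsto\chi_A$ represents the forgetful functor of $\VCls$, so coreflections are bijective. Hence below every closure structure there is a largest approach structure.

Let $f_1,f_2:Y\to\sV$ and an additive $\mu:\sP Y\to\sV$ be given, and put $Z=\{o_1,o_2\}\sqcup Y\sqcup\{\infty\}$. Lemma \ref{test}(1) yields two approach structures on $Z$. For $c'$ take $S=\{o_1,o_2\}$ and $\mu_y(A)=\bv_{o_i\in A}f_i(y)$ $(y\in Y)$. For $c''$ take $S=Y$ and $\mu_\infty=\mu$. All other $\mu_z$ are $\bot$. By (T$'$), every approach structure $e$ above $c'$ and $c''$ satisfies
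\begin{equation}\label{squeeze}
\int(f_1\vee f_2)\,d\mu\le(e\{o_1,o_2\})(\infty)=(e\{o_1\})(\infty)\vee(e\{o_2\})(\infty).
\end{equation}
It therefore suffices to find such an $e$ with $(e\{o_i\})(\infty)\le\int f_i\,d\mu$ for $i=1,2$.

Extend $f_i$ to $h_i:Z\to\sV$ by $h_i(o_i)=\sk$, $h_i(o_{3-i})=\bot$ and $h_i(\infty)=\int f_i\,d\mu$. Then $h_i$ is $c'$-closed, since $h_i(o_j)\otimes f_j\le f_i$, and it is $c''$-closed by the definition of the integral. Let $(dB)(z)$ be the largest $v\in\sV$ with $\big(\bw h_i(B)\big)\otimes v\le h_i(z)$ for $i=1,2$. Then $c',c''\le d$, and $d$ is a closure structure because
\[\Big(\bw h_i(A)\Big)\otimes\Big(\bw(dA)(B)\Big)\otimes(dB)(z)\le\Big(\bw h_i(B)\Big)\otimes(dB)(z)\le h_i(z).\]
Since $h_i(o_i)=\sk$, we have $(d\{o_i\})(\infty)\le\int f_i\,d\mu$. The largest approach structure $e\le d$ is as required.

(ii)$\Rightarrow$(iii). The category $\VCls$ is topological over {\bf Set} \cite[Section 4]{LTnote}. As coreflections are bijective, initial structures in $\VApp$ are the coreflections of those in $\VCls$.

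(iii)$\Rightarrow$(iv). Topological categories over {\bf Set} are complete and cocomplete.

(iv)$\Rightarrow$(v). The forgetful functor of $\VApp$ has a left adjoint, given by the discrete structure $A\mapsto\chi_A$, and a right adjoint, given by the indiscrete structure with $cA=\top$ for $A\ne\emptyset$. So it preserves all existing limits and colimits. Let $c',c''$ be approach structures on $Z$. The pushout of the identity maps from the discrete space to $(Z,c')$ and $(Z,c'')$, if it exists, gives their least upper bound. So does the wide pullback, over the indiscrete space, of all approach spaces $(Z,d)$ with $c',c''\le d$.

(v)$\Rightarrow$(i), for integral $\sV$. Take $Z,c',c''$ as in (ii)$\Rightarrow$(i), and let $e$ be the least upper bound of $c'$ and $c''$. Let $c$ be the structure on $Z\setminus\{o_2\}$ that Lemma \ref{test}(2) provides for $f_1$ and $\mu$, with $o=o_1$. For $A\subseteq Z$, put $dA=\top$ if $o_2\in A$; otherwise let $dA$ extend $cA$ by $(dA)(o_2)=\bot$. Then $d$ is additive and lies above $c'$ and $c''$. Condition (T$'$) is trivial if $o_2\in A$. If $o_2\notin A$, its left side is $\bot$ when $o_2\in B$ or $x=o_2$, and the remaining cases are instances of (T$'$) for $c$. Hence $e\le d$, so that $(e\{o_1\})(\infty)\le\int f_1\,d\mu$. The same holds for the index $2$, and \eqref{squeeze} gives (I).
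\end{proof}

We can now answer the question of Zhang and Shen.

\begin{cor}\label{nottop}
If $\sV$ is integral and violates {\rm(L)}, then $\VApp$ is neither complete nor finitely cocomplete. In particular, it is not equivalent to any topological category over {\bf Set}. This is the case for the ideals of $\mathbb Z$ with their usual product, and for the frame of open subsets of $\mathbb R$.
\end{cor}

\begin{proof}
Combine Proposition \ref{IandL} and Theorem \ref{coreflective}. For the examples, take a free ultrafilter $\frx$ on the positive integers, with $f(n)=2\mathbb Z$, $g(n)=3^n\mathbb Z$, or with $f(n)=\mathbb R\setminus\{0\}$, $g(n)=(-1/n,1/n)$. In both cases $f\vee g=\top$, $\li_\frx f<\top$ and $\li_\frx g=\bot$.
\end{proof}

Categories of lax algebras for laxly extended {\bf Set}-monads are topological \cite{MonTop}. For these two quantales, therefore, no such monad describes $\VApp$, even over a different quantale.

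\section{$\sV$-approach spaces via lower limits}

By a \emph{law} we mean any family of maps $\lambda_X:\sU(\sV^X)\to\sV^{\sU X}$ $(X\in{\bf Set})$, subject to no axioms. We identify a $\sV$-relation $r:X\nrightarrow Y$ with a map $X\to\sV^Y$ and write $(r;s)(x,z)=\bv_yr(x,y)\otimes s(y,z)$ for composites; the identity is $1_X:x\mapsto\chi_{\{x\}}$. A law extends $r$ to
\[\sU_\lambda r:\sU X\nrightarrow\sU Y,\qquad\sU_\lambda r(\frx,\fry)=\lambda_Y(r[\frx])(\fry).\]
It is a \emph{lax distributive law} of the ultrafilter monad over the $\sV$-powerset monad if, for all arguments,
\begin{enumerate}
\item[(E1)] $r\le r'$ implies $\sU_\lambda r\le\sU_\lambda r'$,
\item[(E2)] $\sk\le\sU_\lambda1_X(\frx,\frx)$,
\item[(E3)] $\sU_\lambda r(\frx,\fry)\otimes\sU_\lambda s(\fry,\frz)\le\sU_\lambda(r;s)(\frx,\frz)$,
\item[(E4)] $r(x,y)\le\sU_\lambda r(\dot x,\dot y)$,
\item[(E5)] $\sU_\lambda\sU_\lambda r(\frX,\frY)\le\sU_\lambda r(\Sigma\frX,\Sigma\frY)$.
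\end{enumerate}
This is the relational form of conditions (a)--(f) in \cite[Section 2]{LT}: (E1), (E2), (E4), (E5) restate (f), (b), (d), (e), and in their presence (E3) is equivalent to (a) and (c) together.

\begin{defn}
Let $\lambda$ be a law. A \emph{lax $(\lambda,\sV)$-algebra} is a set $X$ with a map $\ell:\sU X\to\sV^X$ such that
\begin{enumerate}
\item[(R$''$)] $\sk\le(\ell\dot z)(z)$,
\item[(T$''$)] $\sU_\lambda\ell(\frX,\fry)\otimes(\ell\fry)(z)\le\ell(\Sigma\frX)(z)$,
\end{enumerate}
for all $\frX\in\sU\sU X$, $\fry\in\sU X$, $z\in X$. With the maps $f:(X,\ell)\to(Y,\ell')$ satisfying $(\ell\frx)(x)\le(\ell'f[\frx])(fx)$, these form the category $\Alg{\lambda}$. We call $\lambda$ \emph{adequate} if $(X,\ell)\mapsto(X,c_\ell)$, with $c_\ell$ as in $(*)$, defines an isomorphism
\[A_\varepsilon:\Alg{\lambda}\to\VApp,\]
and $\VApp$ is coreflective in $\VCls$.
\end{defn}

We compare the two laws
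\[(\beta_X\mathfrak s)(\frx)=\bw_{S\in\mathfrak s}\ls_\frx\Big(\bv S\Big),\qquad(\gamma_X\mathfrak s)(\frx)=\bw_{S\in\mathfrak s}\li_\frx\Big(\bv S\Big),\]
where $\bv S$ is formed pointwise in $\sV^X$. The first is the law of \cite{LT}, whose main theorem states that $\beta$ is adequate when $\sV$ is completely distributive. Related formulas built from lower limits or level sets appear, under hypotheses on $\sV$, in \cite{CH04,Hofmann,Seal}. Writing $r^A(y)=\bv_{x\in A}r(x,y)$, we have
\[\sU_\gamma r(\frx,\fry)=\bw_{A\in\frx}\li_\fry r^A.\]

\begin{prop}\label{gammalaw}
The law $\gamma$ satisfies {\rm(E1)--(E4)} for every quantale. If $\sV$ satisfies {\rm(Q)}, then $\gamma$ is a lax distributive law.
\end{prop}

\begin{proof}
(E1), (E2) and (E4) are immediate. For (E3), fix $A\in\frx$. For $B\in\fry$ we have $\big(\bw r^A(B)\big)\otimes s^B\le(r;s)^A$ pointwise. Since $v\otimes\li_\frz g\le\li_\frz(v\otimes g)$ for all $v$ and $g$, it follows that
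\[\Big(\bw r^A(B)\Big)\otimes\sU_\gamma s(\fry,\frz)\le\Big(\bw r^A(B)\Big)\otimes\li_\frz s^B\le\li_\frz(r;s)^A.\]
Taking the join over $B$, we get $\sU_\gamma r(\frx,\fry)\otimes\sU_\gamma s(\fry,\frz)\le\li_\frz(r;s)^A$, as needed.

For (E5), let $A\in\Sigma\frX$. Then $A^\sharp\in\frX$, and $\sU_\gamma r(\frx,\fry)\le\li_\fry r^A$ for all $\frx\in A^\sharp$. With (Q) we obtain
\[\sU_\gamma\sU_\gamma r(\frX,\frY)\le\li_\frY(\fry\mapsto\li_\fry r^A)\le\li_{\Sigma\frY}r^A.\qedhere\]
\end{proof}

\begin{prop}\label{sufficient}
If $\sV$ satisfies {\rm(L)} and {\rm(M)}, then $\gamma$ is adequate.
\end{prop}

\begin{proof}
Coreflectivity follows from Proposition \ref{IandL} and Theorem \ref{coreflective}. As in \cite{LT}, the inverse of $A_\varepsilon$ will be given by
\[(\ell_c\frx)(x)=\bw_{A\in\frx}(cA)(x).\]

Let $c$ be an approach structure. Then $c_{\ell_c}=c$ by Lemma \ref{filters}(2), applied to principal filters, and $\ell_c$ clearly satisfies (R$''$). For (T$''$), let $A\in\Sigma\frX$. Since $A^\sharp\in\frX$ and $\ell_c\frx\le cA$ for $\frx\in A^\sharp$, we have $\sU_\gamma\ell_c(\frX,\fry)\le\li_\fry cA$. Hence
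\[\sU_\gamma\ell_c(\frX,\fry)\otimes(\ell_c\fry)(z)\le\bv_{B\in\fry}\Big(\bw(cA)(B)\Big)\otimes(cB)(z)\le(cA)(z),\]
and (T$''$) follows by taking the meet over $A$.

Now let $(X,\ell)$ be a lax $(\gamma,\sV)$-algebra. Clearly $c_\ell$ is additive and satisfies (R$'$). Fix $\fry\in\sU X$. By (L), the map
\[\nu:\sP\sU X\to\sV,\qquad\nu(\mathcal A)=\li_\fry\Big(\bv_{\frx\in\mathcal A}\ell\frx\Big),\]
is additive. It satisfies $\nu(A^\sharp)=\li_\fry c_\ell A$ and $\nu(\frX)=\sU_\gamma\ell(\frX,\fry)$. For a filter $\frf$ on $X$, the sets $A^\sharp$ $(A\in\frf)$ form a base of a filter on $\sU X$, which is contained in $\frX$ exactly when $\frf\subseteq\Sigma\frX$. So Lemma \ref{filters}(2) and (T$''$) give
\begin{equation}\label{key}
\Big(\bw_{A\in\frf}\li_\fry c_\ell A\Big)\otimes(\ell\fry)(z)=\bv_{\Sigma\frX\supseteq\frf}\sU_\gamma\ell(\frX,\fry)\otimes(\ell\fry)(z)\le\bv_{\frx\supseteq\frf}(\ell\frx)(z).
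\end{equation}
Taking for $\frf$ the filter of supersets of $A$, we obtain (T$'$):
\[\Big(\bw(c_\ell A)(B)\Big)\otimes(c_\ell B)(z)\le\bv_{\fry\ni B}\big(\li_\fry c_\ell A\big)\otimes(\ell\fry)(z)\le(c_\ell A)(z).\]
Taking for $\frf$ an ultrafilter $\frx$, with $\fry=\dot z$, we obtain $(\ell_{c_\ell}\frx)(z)\otimes(\ell\dot z)(z)\le(\ell\frx)(z)$ from \eqref{key}. By (R$''$) this gives $\ell_{c_\ell}\le\ell$, and the reverse inequality is trivial.

Thus $A_\varepsilon$ is bijective on objects. It sends morphisms to contractive maps, since $A\in\frx$ implies $f(A)\in f[\frx]$. Conversely, if $f:(X,c_\ell)\to(Y,c_{\ell'})$ is contractive, then
\[(\ell\frx)(x)\le\bw_{A\in\frx}c_{\ell'}(f(A))(fx)=(\ell_{c_{\ell'}}f[\frx])(fx)=(\ell'f[\frx])(fx).\qedhere\]
\end{proof}

Lower limits are in fact forced on us by the spaces of Lemma \ref{test}.

\begin{prop}\label{necessary}
Let $\lambda$ be an adequate law.

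{\rm(1)} $\sV$ satisfies {\rm(I)}, {\rm(L)} and {\rm(M)}.

{\rm(2)} For all $f:Y\to\sV$ and $\fry\in\sU Y$ there are an inclusion $j:Y\to Z$ and an extension $h:Z\to\sV$ of $f$ such that $\lambda_Z(\dot h)(j[\fry])\le\li_\fry f$.

{\rm(3)} If $\lambda$ is a lax distributive law, then $\lambda_Y(\dot f)(\fry)=\li_\fry f$ for all $f$ and $\fry$, and $\sV$ satisfies {\rm(Q)}.
\end{prop}

\begin{proof}
(1) Conditions (I) and (L) follow from Theorem \ref{coreflective} and Proposition \ref{IandL}. Given an additive $\mu:\sP Y\to\sV$, Lemma \ref{test}(1) provides an approach structure $c$ on $Z=Y\sqcup\{\infty\}$ with $(cB)(\infty)=\mu(B)$ for $B\subseteq Y$. Write $c=c_\ell$, and let $j:Y\to Z$ be the inclusion. The ultrafilters on $Z$ that contain $Y$ are the $j[\frx]$ with $\frx\in\sU Y$, so $(*)$ gives
\begin{equation}\label{density}
(\ell j[\frx])(\infty)\le\mu(\frx)\qquad\text{and}\qquad\mu(Y)=\bv_{\frx\in\sU Y}(\ell j[\frx])(\infty).
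\end{equation}
This proves (M).

(2) Since (I) holds, we may take the space $(Z,c)$ of Lemma \ref{test}(2) for $f$ and $\mu=\chi_\fry$. Write $c=c_\ell$ for a lax $(\lambda,\sV)$-algebra $(Z,\ell)$, and put $h=c\{o\}=\ell\dot o$. Then $h$ extends $f$, and $h(\infty)=\li_\fry f$ by \eqref{dirac}. The relations \eqref{density} hold in this space too, and $\mu(\frx)=\bot$ for $\frx\ne\fry$. Hence $(\ell j[\fry])(\infty)=\sk$. The principal ultrafilter $\frX$ at $\dot o$ satisfies $\ell[\frX]=\dot h$ and $\Sigma\frX=\dot o$. So (T$''$) gives $\lambda_Z(\dot h)(j[\fry])\otimes\sk\le h(\infty)$.

(3) Regard $f$ as a $\sV$-relation $1\nrightarrow Y$ and identify $\sU1$ with $1=\{*\}$, so that $\sU_\lambda f(*,\fry)=\lambda_Y(\dot f)(\fry)$. With $j,h$ as in (2), the graph $j_\circ:y\mapsto\chi_{\{jy\}}$ satisfies $f;j_\circ\le h$ and $\sU_\lambda j_\circ(\fry,j[\fry])=\sU_\lambda1_Z(j[\fry],j[\fry])\ge\sk$. By (E3) and (E1),
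\[\sU_\lambda f(*,\fry)\le\sU_\lambda h(*,j[\fry])\le\li_\fry f.\]

For the reverse inequality, let $B\in\fry$, and regard $v=\bw f(B)$ as a $\sV$-relation $1\nrightarrow1$. Define $s:Y\to\sV^Y$ by $sy=\chi_B$ for $y\in B$ and $sy=\chi_{\{y\}}$ otherwise. Then $1_Y\le s$, and $s[\fry]$ is the principal ultrafilter at $\chi_B$. Hence $\sk\le\sU_\lambda s(\fry,\fry)=\sU_\lambda\chi_B(*,\fry)$. Since $v;\chi_B\le f$, conditions (E4), (E3) and (E1) give
\[v\le\sU_\lambda v(*,*)\otimes\sU_\lambda\chi_B(*,\fry)\le\sU_\lambda f(*,\fry).\]
This proves the formula. Applying it to $f$ and to $\sU_\lambda f:1\nrightarrow\sU Y$, we see that (E5) for $r=f$ is the inequality (Q).
\end{proof}

We now have all the ingredients of our main theorem.

\begin{thm}\label{main}
Let $\sV$ be any quantale.
\begin{enumerate}
\item[{\rm(1)}] The law $\beta$ is adequate if, and only if, $\sV$ is generalized completely distributive. In that case $\beta=\gamma$, and $\beta$ is a lax distributive law.
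\item[{\rm(2)}] An adequate law exists if, and only if, $\sV$ satisfies {\rm(L)} and {\rm(M)}. In that case $\gamma$ is adequate.
\item[{\rm(3)}] An adequate lax distributive law exists if, and only if, $\sV$ satisfies {\rm(L)} and {\rm(M)} and is quasicontinuous. In that case $\gamma$ is such a law.
\end{enumerate}
In particular, each of the three properties depends only on the underlying lattice of $\sV$.
\end{thm}

\begin{proof}
Part (2) combines Propositions \ref{sufficient} and \ref{necessary}(1). Part (3) follows from (2) and Propositions \ref{gammalaw} and \ref{necessary}(3), since (Q) is equivalent to quasicontinuity by Proposition \ref{witnesses}(2).

For (1), let $\sV$ satisfy \Sep{all}. By Proposition \ref{witnesses}(4),(5), $\sV$ is quasicontinuous and satisfies (L) and (M), and upper and lower limits agree. So $\beta=\gamma$, and (3) applies. Conversely, let $\beta$ be adequate. Then (L) and (M) hold, and Proposition \ref{necessary}(2) gives
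\[\ls_\fry f=\ls_{j[\fry]}h=\beta_Z(\dot h)(j[\fry])\le\li_\fry f\]
for all $f$ and $\fry$. So \Sep{all} holds by Proposition \ref{witnesses}(5).
\end{proof}

\begin{rem}
If $\sV$ is integral and $\lambda$ satisfies (E1), as $\beta$ and $\gamma$ always do, then coreflectivity may be dropped from the definition of adequacy. Indeed, by (E1) the lax algebra structures on a set are closed under pointwise infima, and so form a complete lattice. If $A_\varepsilon$ is an isomorphism, the approach structures form a complete lattice as well, and Theorem \ref{coreflective} gives coreflectivity.
\end{rem}

\begin{cor}\label{cordist}
Let the lattice $\sV$ be distributive.

{\rm(1)} An adequate law exists if, and only if, $\sV$ satisfies {\rm(F)} for all families of finite sets. In that case, and in particular for every spatial coframe, $(*)$ identifies the $\sV$-approach structures on $X$ with the maps $\ell:\sU X\to\sV^X$ satisfying
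\[\sk\le(\ell\dot z)(z)\quad\text{and}\quad\Big(\bw_{\mathcal A\in\frX}\ \bv_{B\in\fry}\bw_{y\in B}\ \bv_{\frx\in\mathcal A}(\ell\frx)(y)\Big)\otimes(\ell\fry)(z)\le\ell(\Sigma\frX)(z).\]

{\rm(2)} An adequate lax distributive law exists if, and only if, $\beta$ is adequate.

{\rm(3)} If the lattice $\sV$ is a frame, then $\beta$ is adequate if, and only if, $\sV$ is completely distributive.
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{main}, Proposition \ref{distributive} and Example \ref{basic}(3). For (2), use also Proposition \ref{witnesses}(4). For (3), by Example \ref{basic}(1) it suffices to show that, in a frame, a witness $F$ for $(u,a)$ with respect to all subsets contains an element totally below $u$. Otherwise each $p\in F$ admits a set $D_p$ with $u\le\bv D_p$ and $D_p\cap\ua p=\emptyset$. The meets $\bw_{p\in F}d_p$ with $d_p\in D_p$ then have join above $u$, and none of them lies in $\ua F$, a contradiction.
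\end{proof}

\section{Separating examples}

We have met the following chain of conditions on a quantale:
\[\text{completely distributive}\ \Rightarrow\ \Sep{all}\ \Rightarrow\ \text{(L), (M), (Q)}\ \Rightarrow\ \text{(L), (M)}\ \Rightarrow\ \text{(I)}\ \Rightarrow\ \text{(L)}.\]
The five examples below show, in this order, that no implication can be reversed, even for commutative quantales.

\begin{exmp}
The law $\beta$ is adequate for every finite quantale $Q$, such as the non-distributive quantale of ideals of $\mathbb F_2[x,y]/(x,y)^2$.

It is also adequate for the quantale ${\bf\Delta}(Q)$ of $Q$-valued distance distribution functions. These are the maps $\varphi:[0,\infty]\to Q$ with $\varphi(t)=\bv_{s<t}\varphi(s)$, with pointwise joins and the product $(\varphi\odot\psi)(t)=\bv_{r+s\le t}\varphi(r)\otimes\psi(s)$. To verify \Sep{all}, let $\varphi\nleq\psi$ and choose $s<t$ with $\varphi(s)\nleq\psi(t)$. Let $\pi_{s,q}$ have value $q$ on $(s,\infty]$ and $\bot$ elsewhere. Then $\{\pi_{s,q}\mid q\nleq\psi(t)\}$ is a witness: if $\varphi\le\bv D$, some $\delta\in D$ has $\delta(s)\nleq\psi(t)$, and $\pi_{s,\delta(s)}\le\delta$. As $q\mapsto\pi_{0,q}$ is a lattice embedding, ${\bf\Delta}(Q)$ is distributive only if $Q$ is.
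\end{exmp}

For any complete lattice $L$, the lattice $L^+={\sf 2}\times L$ is a commutative quantale with unit $(1,\bot)$ and
\[x\otimes y=e(x)y\vee e(y)x.\]
Here $e:L^+\to{\sf 2}=\{0,1\}$ is the projection, $0y=\bot$ and $1y=y$. Note that (L), (M), (Q) and the equality of upper and lower limits each hold in a product of lattices exactly when they hold in every factor.

\begin{exmp}
There is a quantale for which $\gamma$ is an adequate lax distributive law although $\beta$ is not adequate. We adapt a construction of Lawson \cite{Lawson}. Let $N$ be the disjoint union of sets $N_n$ with $n$ elements $(n\ge1)$, and put
\[\sigma_n(A)=\frac{\log(1+|A\cap N_n|)}{\log(1+n)},\qquad\sigma(A)=\sup_n\sigma_n(A),\qquad L=\{(t,A)\in[0,1]\times\sP N\mid\sigma(A)\le t\}.\]
The set $L$ is closed under infima and directed suprema in the completely distributive lattice $[0,1]\times\sP N$. So lower limits are computed componentwise, and $L$ satisfies (Q). Binary joins are given by $(t,A)\vee(t',A')=(\max\{t,t',\sigma(A\cup A')\},A\cup A')$. Put $\epsilon_n=\log2/\log(1+n)$.

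For (L), let the maps $(t,A),(t',A'):X\to L$ have lower limits along $\frx$ whose join is $(s,B)$. It suffices to show $\li_\frx\sigma(A\cup A')\le s$. Fix $m$. For $x$ in some member of $\frx$, the set $A(x)\cup A'(x)$ agrees with $B$ on $N_1\cup\dots\cup N_m$, so that $\sigma_n(A(x)\cup A'(x))\le s$ for $n\le m$. For $n>m$ we have $\sigma_n(A(x)\cup A'(x))\le\max\{t(x),t'(x)\}+\epsilon_m$. So the lower limit is at most $s+\epsilon_m$, and $\epsilon_m\to0$.

For (M), let $\mu=(t,A):\sP X\to L$ be additive, and put $(s,B)=\bv_\frx\mu(\frx)$. By (M) for $\sP N$ we have $B=A(X)$, so $\sigma(A(C))\le s$ for all $C\subseteq X$. Hence $C\mapsto\max\{s,t(C)\}$ is an additive map into the chain $[s,1]$. Its value at every ultrafilter is $s$, so (M) for this chain gives $t(X)\le s$.

Finally, $L$ violates \Sep{fin} for $u=(1,\emptyset)$ and $a=\bot$. Indeed, the elements of a finite set $F\not\ni\bot$ have positive first components. So for large $n$ the set $\{(\epsilon_n,\{i\})\mid i\in N_n\}$ misses $\ua F$, while its join is $(1,N_n)\ge u$. By Proposition \ref{witnesses}(5) and Theorem \ref{main}, the quantale $L^+$ is as claimed.
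\end{exmp}

\begin{exmp}
The closed subsets of $\mathbb R$ form a quantale with $A\otimes B=\overline{A+B}$ and $\sk=\{0\}$. It is a spatial coframe, so $\gamma$ is adequate. Along a free ultrafilter, $n\mapsto\{1/n\}$ has lower limit $\emptyset$ and upper limit $\{0\}$. So $\beta$ is not adequate, and by Corollary \ref{cordist}(2) no lax distributive law is.
\end{exmp}

\begin{exmp}\label{frame}
There is a frame $W$ for which $W$-{\bf App} is coreflective and topological, although some $W$-approach structure is not of the form $c_\ell$ for any map $\ell$. In particular, $W$ is not a spatial coframe and is not covered by \cite{LTnote}.

Let $m$ be a finitely additive probability measure on $\sP\bbN$ that extends natural density. The balls $N(A,\epsilon)=\{B\subseteq\bbN\mid m(B\setminus A)<\epsilon\}$ are those of a quasi-pseudometric on $\sP\bbN$. Let $W$ be the frame of open sets of the induced topology, with $\otimes=\cap$. Open sets are down-closed. So each non-empty open set contains some $N(\emptyset,\epsilon)$, and hence all residue classes modulo some $n$.

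If $N(A,2\epsilon)\subseteq O\cup O'$ with $O,O'\in W$, then $N(A,\epsilon)$ is contained in $O$ or in $O'$. Otherwise there are $B\notin O$ and $B'\notin O'$ in $N(A,\epsilon)$, and $B\cup B'\in N(A,2\epsilon)$ lies in neither set. Now let $f,g:X\to W$, let $\mu$ be additive, and let $C\subseteq X$. The open set $u=\bw(f\vee g)(C)$ is the union of the balls $p=N(A,\epsilon)$ with $N(A,2\epsilon)\subseteq u$. For each such $p$ we have $C\subseteq f^{-1}(\ua p)\cup g^{-1}(\ua p)$, so that $p\otimes\mu(C)\le\int f\,d\mu\vee\int g\,d\mu$. Thus $W$ satisfies (I).

On the other hand,
\[\mu_0:\sP\bbN\to W,\qquad\mu_0(C)=\{A\subseteq\bbN\mid m(C\setminus A)>0\},\]
is additive, and $\mu_0(\bbN)\ne\emptyset$. If $\mu_0(\frx)$ were non-empty for an ultrafilter $\frx$, it would contain a residue class $C\in\frx$, which is impossible since $C\notin\mu_0(C)$. So (M) fails, and by \eqref{density} the approach structure that $\mu_0$ defines on $\bbN\sqcup\{\infty\}$ is not of the form $c_\ell$.
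\end{exmp}

\begin{exmp}
There is a lattice satisfying (L) that carries two commutative quantale structures, exactly one of which satisfies (I). So the criterion of Theorem \ref{coreflective} cannot be expressed by the lattice alone.

Let $K$ consist of $\sP\bbN$ and of all $H\subseteq\sP\bbN$ that are disjoint from some finite cover $\mathcal C\subseteq\sP\bbN$ of $\bbN$. Then $K$ is closed under intersections and contains all singletons. It satisfies \Sep{all}. Indeed, for $H\not\subseteq H'$ in $K$, choose $A\in H\setminus H'$ and a finite cover $\mathcal C$ disjoint from $H'$, and put $F=\{\{B\}\mid B\in\mathcal C\cup\{A\}\}$. If $D\subseteq K$ misses $\ua F$, then $\bigcup D$ belongs to $K$ and does not contain $A$, so that $H\nleq\bv D$.

With $W$ as in Example \ref{frame}, the lattice of $\sV=(K\times W\times{\sf 2})^+$ therefore satisfies (L). By Lemma \ref{filters}(2) for $e\mu:\sP X\to{\sf 2}$, integrals in this quantale are given by
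\[\int f\,d\mu=\mu(\{x\mid e(fx)=1\})\vee\bv\{\li_\frx f\mid e(\mu(\frx))=1\}.\]
Both terms preserve binary joins in $f$, so (I) holds.

For the second structure, let $\langle H,O\rangle\in{\sf 2}$ be $1$ exactly when $H\in K$ meets $O\in W$. This pairing preserves suprema in $O$. It also preserves suprema in $H$, because $\sP\bbN\setminus O\in K$ for every $O\in W$. For $x=(i,H,O,t)$ and $y=(i',H',O',t')$, put
\[x*y=(x\otimes y)\vee\big(0,\emptyset,\emptyset,\langle H,O'\rangle\vee\langle H',O\rangle\big).\]
This is a commutative quantale structure: it freely adjoins a unit to a multiplication on $K\times W\times{\sf 2}$ in which all triple products are $\bot$.

For $n\in\bbN$, let $f(n)$ and $g(n)$ consist of the finite and the infinite sets containing $n$, respectively. They belong to $K$, as the covers $\{\bbN\}$ and $\{\{n\},\bbN\setminus\{n\}\}$ show. Their union meets every cover, so $f(n)\vee g(n)=\sP\bbN$ in $K$. Regard $f$, $g$ and $\mu_0$ as $\sV$-valued, with $\bot$ in the other components. For non-empty $C\subseteq\bbN$, every member of $\bw f(C)$ or $\bw g(C)$ contains $C$, and so lies outside $\mu_0(C)$. Hence $\int f\,d\mu_0=\int g\,d\mu_0=\bot$ with respect to $*$. But $\int(f\vee g)\,d\mu_0\ne\bot$, since $\langle\sP\bbN,\mu_0(\bbN)\rangle=1$. So (I) fails for $*$.
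\end{exmp}

\end{document}
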